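\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\w}{\omega}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\name}[1]{\mathring{#1}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Point-cofinite covers along a Laver tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space satisfies $\sgg$ if every sequence of its point-cofinite open covers
has a selector that is again a point-cofinite cover. We give one short
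argument for two theorems of Miller and Tsaban about Laver's model:
\begin{enumerate}
\item No set of reals of cardinality $\fb$ satisfies $\sgg$.
\item No set of reals of cardinality $\fb$ has all of its Borel images in
$\w^\w$ bounded.
\end{enumerate}
Originally, (1) was deduced from (2) by means of a theorem of Dow and a
theorem of Tsaban and Zdomskyy. We use neither. Instead, we index covers by
the nodes of a Laver tree, so that a selection from the covers is a forcing
condition.
\end{abstract}

\maketitle

\section{Background}

An infinite family $\cU$ of subsets of a space $X$ is a
\emph{point-cofinite cover} if each point of $X$ lies in all but finitely
many members of $\cU$. Following Scheepers \cite{coc1}, we say that $X$
satisfies $\sgg$ if, whenever $\cU_0,\cU_1,\dots$ are point-cofinite open
covers of $X$, some choice of $U_n\in\cU_n$ makes $\{U_n:n\in\w\}$ a
point-cofinite cover. The versions for clopen and for Borel covers are
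defined likewise.

Every set of reals of cardinality less than the unbounding number $\fb$ has
this property. Miller and Tsaban \cite{MT} observed that an unbounded tower
yields an example of cardinality $\fb$. Their main theorem is that ZFC alone
yields none.

\begin{thm}[Miller--Tsaban]\label{main}
The following hold in Laver's model.
\begin{enumerate}
\item If a set of reals $X$ satisfies $\sgg$, then $|X|<\fb$. For
$X\sub 2^\w$, it suffices to assume $\sgg$ for clopen covers.
\item If $X\sub 2^\w$ and $f[X]$ is bounded for every Borel map
$f\colon 2^\w\to\w^\w$, then $|X|<\fb$.
\end{enumerate}
\end{thm}

The proof in \cite{MT} has three components. Item (2) is obtained from
Laver's analysis of names for reals in the iteration
\cite[Lemma 14]{Laver}. Next, Dow's theorem \cite{Dow}, which rests on a
separate forcing analysis of $\w$-splitting families, shows that in this
model $\sgg$ allows one to select a cofinite part of each cover. Finally, a
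theorem of Tsaban and Zdomskyy \cite{TZ} passes from such selections to
Borel covers, and thereby \cite{CBC} to the hypothesis of (2). Repov\v{s}
and Zdomskyy \cite[Lemma 2.2]{RZ} and Zdomskyy \cite[Lemma 2.3]{Z} later
generalized (2), again using Laver's Lemma 14. As far as we know, the only
route to (1) has been through \cite{Dow} and \cite{TZ}; see the account in
\cite{Z}.

We prove (1) directly, and (2) by the same argument. Apart from general facts
about proper iterations, the only result quoted is that the iteration has
the Laver property.\footnote{The Sacks and Miller iterations have this
property too. In those models $\fb=\aleph_1$, so there is an unbounded tower
and (1) fails.}

Several ingredients are borrowed. The plan of trapping $X$ in an
intermediate model, by measuring distances to finite sets $F_s$ attached to
the nodes of a tree, is that of \cite{MT}. These finite sets are due to
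Laver. We construct them from the Laver property, applied as in the textbook
proof of the consistency of Borel's Conjecture \cite[Section 8.3]{BJ}.
Zdomskyy \cite{Z} also shrinks the tree and follows the generic branch,
removing finitely many successors of each node. The new step is to consider
the points that are \emph{strictly closer to $F_t$ than to $F_s$}, for $t$ a
successor of $s$. This produces clopen point-cofinite covers of the entire
Cantor space, to which $\sgg$ applies as it stands.

\section{Pruning trees}

A \emph{Laver tree} is a tree $T\sub\w^{<\w}$ with a node, its \emph{root},
that is comparable with all nodes, and such that every node extending the
root has infinitely many successors. Successors are always immediate
successors. Let $T^+$ be the set of nodes extending the root, the root
included, and let $T_t$ be the tree of nodes comparable with $t$.
To \emph{prune} $T$ is to retain infinitely many successors of each
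$s\in T^+$, and to delete the other successors together with their
extensions. The result is a Laver tree.

\begin{defn}
An \emph{array} is a family $\cK=(K_t:t\in T)$ of clopen subsets of $2^\w$,
indexed by a Laver tree $T$, such that for all $s\in T^+$ and $z\in 2^\w$,
only finitely many successors $t$ of $s$ have $z\in K_t$.

A set $X\sub 2^\w$ has the \emph{pruning property} if for every array
$(K_t:t\in T)$ there is a Laver tree $T'\sub T$ such that
$\{t\in T':x\in K_t\}$ is finite for all $x\in X$.
\end{defn}

\begin{lem}\label{prune}
A set $X\sub 2^\w$ has the pruning property in each of the following cases:
\begin{enumerate}
\item $X$ satisfies $\sgg$ for clopen covers.
\item $f[X]$ is bounded for every Borel map $f\colon 2^\w\to\w^\w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(K_t:t\in T)$ be an array.

(1) Partition the successors of each $s\in T^+$ into infinitely many
infinite pieces, and let $I_0,I_1,\dots$ list all the pieces. It suffices to
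choose $t_n\in I_n$ so that each $x\in X$ lies in $K_{t_n}$ for only
finitely many $n$, for then we can prune $T$ by retaining the chosen nodes.

This is $\sgg$ for the covers $\{X\setminus K_t:t\in I_n\}$, once
repetitions are dealt with. If some $t\in I_n$ has $K_t\cap X=\emptyset$,
let $t_n=t$ and set $I_n$ aside. In each remaining piece, the map
$t\mapsto X\setminus K_t$ is finite-to-one. By a recursion that visits each
of these pieces infinitely often, shrink them to infinite sets on whose
union the map is injective. They now index pairwise disjoint point-cofinite
clopen covers of $X$, and $\sgg$ provides the required nodes. (If only
finitely many pieces remain, any choice will do.)

(2) Define a Borel map $f\colon 2^\w\to\w^{T^+}$ by
\[
f(z)(s)=\max\bigl(\{0\}\cup\{i: s^\frown i\in T,\ z\in K_{s^\frown i}\}\bigr).
\]
Take $g$ with $f(x)\le^* g$ for all $x\in X$, and retain the successors
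$s^\frown i$ with $i>g(s)$. A point $x\in X$ lies in the sets of finitely
many retained successors of each $s$, and in none of them when
$f(x)(s)\le g(s)$.
\end{proof}

\section{The consistency result}

Laver forcing is the set of Laver trees, ordered by inclusion.
\emph{Laver's model} is $V[G]$, where $V$ satisfies the Continuum Hypothesis
and $G$ is generic for the countable support iteration $\bbP_{\w_2}$ of
Laver forcing. Write $M_\alpha=V[G\cap\bbP_\alpha]$. We use the following
standard facts \cite{Laver, BJ}; for the last one, see
\cite[Sections 6.3 and 7.3]{BJ}.
\begin{itemize}
\item[(a)] $\bbP_{\w_2}$ is proper and $\aleph_2$-c.c., and
$\fb=\fc=\aleph_2$ in $V[G]$.
\item[(b)] For $\alpha<\w_2$, the Continuum Hypothesis holds in $M_\alpha$.
If $\alpha$ has cofinality $\w_1$, then each real of $M_\alpha$ belongs to
some $M_\beta$ with $\beta<\alpha$.
\item[(c)] (The Laver property.) Let $\beta<\w_2$, and let
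$(A_n:n\in\w)\in M_\beta$ be a sequence of finite sets. For each
$f\in\prod_nA_n$ in $V[G]$ there is $(S_n:n\in\w)\in M_\beta$ with
$f(n)\in S_n\sub A_n$ and $|S_n|\le 2^n$ for all $n$.
\end{itemize}

\begin{thm}\label{small}
In Laver's model, every set with the pruning property has cardinality at
most $\aleph_1$.
\end{thm}

The proof uses two familiar lemmas, which we prove for completeness.

\begin{lem}[folklore]\label{reflect}
For each function $\Phi\colon 2^\w\to 2^\w$ in $V[G]$, there is
$\alpha<\w_2$ of cofinality $\w_1$ such that
$\Phi\res(2^\w\cap M_\alpha)\in M_\alpha$.
\end{lem}

\begin{proof}
Work in $V$. For each $\beta<\w_2$, fix $\aleph_1$ many $\bbP_\beta$-names
that are forced to list $2^\w\cap M_\beta$. For each such name $\name{x}$
and each $k$, fix a maximal antichain of conditions deciding
$\name{\Phi}(\name{x})(k)$. By (a), the antichains associated with $\beta$
lie in a single $\bbP_{h(\beta)}$, with $h(\beta)<\w_2$. Let $\alpha<\w_2$
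be closed under $h$ and of cofinality $\w_1$. By (b), the names and
antichains for $\beta<\alpha$ compute the required restriction from
$G\cap\bbP_\alpha$.
\end{proof}

\begin{lem}[Laver]\label{decide}
If $E$ is finite and a Laver tree $T$ forces $\name{a}\in\check{E}$, then
some Laver subtree of $T$ with the same root decides $\name{a}$.
\end{lem}

\begin{proof}
Call $s\in T^+$ good if some Laver subtree of $T$ with root $s$ decides
$\name{a}$. A node with infinitely many good successors is good: take the
union of infinitely many witnesses that decide the same value. Thus, if the
root is not good, we can prune $T$ to a tree without good nodes. But some
Laver subtree of this tree decides $\name{a}$, and its root is good.
\end{proof}

For distinct $y,z\in 2^\w$, let $d(y,z)=2^{-k}$, where $k$ is the first
coordinate at which they differ. A \emph{cylinder of length $i$} is a set
$\{z\in 2^\w:z\res i=\sigma\}$, where $\sigma\in\{0,1\}^i$. We identify
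clopen sets with their finite codes, so that trees and arrays are coded by
reals. Being an array is a $\Pi^1_1$ property, and is therefore absolute
between our models.

\begin{proof}[Proof of Theorem \ref{small}]
Let $X$ have the pruning property, and for each array $\cK$ choose a tree
$\Phi(\cK)$ witnessing this. By Lemma \ref{reflect}, there is
$M=M_\alpha$ containing the restriction of $\Phi$ to the arrays in $M$.
By (b), it suffices to show that $X\sub M$. Suppose that
$x\in X\setminus M$.

Let $\ell\in\w^\w$ be the Laver real added at stage $\alpha$, so that
$M_{\alpha+1}=M[\ell]$. Apply (c), with $\beta=\alpha+1$, to the function
$n\mapsto x\res\ell(n)$. We obtain a sequence $(B_n:n\in\w)\in M[\ell]$ of
clopen sets, all containing $x$, such that
\begin{equation}\label{cyl}
B_n\text{ is a nonempty union of at most $2^n$ cylinders of length }\ell(n).
\end{equation}
From now on, we force with a single Laver forcing over $M$. Fix a name for
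this sequence, and a condition $p$ in the generic filter that forces
\eqref{cyl} for all $n$.

Work in $M$. Given any Laver tree below $p$, we shrink it level by level,
beginning at the root. Suppose that we have reached a node $s$, of length
$n$. Each successor $t=s^\frown i$ determines that $\ell(n)=i$, which leaves
finitely many possible values for $\name{B}_n$. By Lemma \ref{decide},
shrink the tree above $t$, keeping $t$ as its root, so that it decides
$\name{B}_n$ to be some $C_t$. Choose a point from each cylinder of length
$i$ in $C_t$, and list these points, with repetitions if needed, as
$u_t\in(2^\w)^{2^n}$. By compactness, we can retain infinitely many
successors $t$ along which $u_t$ converges. Let $F_s$ be the finite set of
entries of the limit. Since the lengths of the cylinders tend to infinity,
\begin{equation}\label{conv}
\max_{z\in C_t}d(z,F_s)\longrightarrow 0
\quad\text{as $t$ runs through the retained successors of $s$.}
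\end{equation}
Deleting finitely many more successors, make all of these maxima at most
$2^{-n}$.

The successors of $s$ do not change at later levels, so the construction
ends with a Laver tree $T$. For $s\in T^+$ and a successor $t$ of $s$, put
\[
K_t=\{z\in C_t: d(z,F_t)<d(z,F_s)\}.
\]
For the root and its initial segments, put $K_t=\emptyset$.

Then $\cK=(K_t:t\in T)$ is an array. Indeed, the inequality $d(z,u)<d(z,v)$
never holds if $u=v$, and otherwise it says that $z$ agrees with $u$ up to
and including the first coordinate where $u$ and $v$ differ. As $F_s$ and
$F_t$ are finite, $K_t$ is clopen. As $t$ runs through the successors of
$s$, a point of $F_s$ lies in no $K_t$, and by \eqref{conv} any other point
lies in $C_t$ only finitely often.

The trees $\Phi(\cK)$, for arrays $\cK$ constructed in this way, form a set
in $M$ that is dense below $p$. Hence one of them is in the generic filter.
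Fix it, along with its sets $C_t$, $F_s$ and $K_t$, and return to $V[G]$.
Then $\ell$ is a branch of $\Phi(\cK)$, and for all large $n$ we have
$x\in B_n=C_{\ell\res(n+1)}$. Since $F_{\ell\res n}\sub M$ and $x\notin M$,
\[
0<d(x,F_{\ell\res n})\le 2^{-n}.
\]
A sequence of positive numbers that tends to $0$ must strictly decrease
infinitely often. Thus $x\in K_{\ell\res(n+1)}$ for infinitely many $n$,
contrary to the choice of $\Phi(\cK)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For subsets of $2^\w$, both items follow from Lemma \ref{prune} and Theorem
\ref{small}, since $\fb=\aleph_2$. In particular, $2^\w$ does not satisfy
$\sgg$.

Let $X\sub\bbR$ satisfy $\sgg$. This property passes to closed subsets (add
the complement of the closed set to every member of every cover). Hence $X$
contains no copy of $2^\w$, and so no interval. It is therefore
zero-dimensional, and homeomorphic to a subset of $2^\w$.
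\end{proof}

\begin{rem}
The proof uses Laver forcing itself at just one stage, of cofinality $\w_1$.
Suppose that we force with Mathias forcing at all stages not of this
cofinality. Mathias forcing is proper and has the Laver property \cite{BJ},
so (a)--(c) still hold, and so does the conclusion of Theorem \ref{main}.
In the resulting model no family of $\aleph_1$ sets is splitting, since it
fails to split a later Mathias real. Thus the lemma of Dow used in
\cite{MT}, which provides $\w$-splitting families of cardinality less than
$\fb$, is false there.
\end{rem}

\section{An application to function spaces}

Let $C(X)$ be the space of continuous real functions on $X$, with the
topology of pointwise convergence. Recall that a space is $\alpha_2$ if,
given countably many nontrivial sequences with a common limit, some sequence
with that limit contains infinitely many terms of each. It is $\alpha_1$ if
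``infinitely many'' can be improved to ``all but finitely many''. The
equivalences in \cite[Section 4]{MT} also follow without \cite{Dow} or
\cite{TZ}.

\begin{cor}[Dow, Miller--Tsaban]
Let $X\sub 2^\w$ in Laver's model. Each of the following holds if, and only
if, $|X|<\fb$:
\begin{enumerate}
\item $X$ satisfies $\sgg$ for clopen (respectively, open or Borel) covers.
\item $C(X)$ is $\alpha_2$ (respectively, $\alpha_1$).
\end{enumerate}
\end{cor}

\begin{proof}
If $C(X)$ is $\alpha_2$, then $X$ satisfies $\sgg$ for clopen covers
\cite{Sakai}. Thus all five properties imply the clopen version, and Theorem
\ref{main} gives $|X|<\fb$.

Conversely, let $|X|<\fb$, and for each $n$ let $(f^n_m:m\in\w)$ be a
sequence of real functions on $X$ converging pointwise to $0$. For $x\in X$,
choose $h_x\in\w^\w$ with $|f^n_m(x)|<2^{-n}$ whenever $m\ge h_x(n)$. If
$h_x\le^*g$ for all $x\in X$, then the family
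$(f^n_m: n\in\w,\ m\ge g(n))$ converges pointwise to $0$. For continuous
functions this gives $\alpha_1$. For the characteristic functions of the
complements of members of covers, it gives all versions of $\sgg$.
\end{proof}

Dow's full theorem, that in Laver's model $\alpha_2$ implies $\alpha_1$ for
arbitrary spaces, is not reproved by this argument.

\begin{thebibliography}{99}

\bibitem{BJ}
T. Bartoszy\'nski and H. Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, Wellesley, 1995.

\bibitem{Dow}
A. Dow,
\emph{Two classes of Fr\'echet-Urysohn spaces},
Proceedings of the American Mathematical Society \textbf{108} (1990), 241--247.

\bibitem{Laver}
R. Laver,
\emph{On the consistency of Borel's conjecture},
Acta Mathematica \textbf{137} (1976), 151--169.

\bibitem{MT}
A. Miller and B. Tsaban,
\emph{Point-cofinite covers in the Laver model},
Proceedings of the American Mathematical Society \textbf{138} (2010), 3313--3321.

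\bibitem{RZ}
D. Repov\v{s} and L. Zdomskyy,
\emph{Products of Hurewicz spaces in the Laver model},
Bulletin of Symbolic Logic \textbf{23} (2017), 324--333.

\bibitem{Sakai}
M. Sakai,
\emph{The sequence selection properties of $C_p(X)$},
Topology and its Applications \textbf{154} (2007), 552--560.

\bibitem{coc1}
M. Scheepers,
\emph{Combinatorics of open covers I: Ramsey theory},
Topology and its Applications \textbf{69} (1996), 31--62.

\bibitem{CBC}
M. Scheepers and B. Tsaban,
\emph{The combinatorics of Borel covers},
Topology and its Applications \textbf{121} (2002), 357--382.

\bibitem{TZ}
B. Tsaban and L. Zdomskyy,
\emph{Hereditarily Hurewicz spaces and Arhangel'ski\u{\i} sheaf amalgamations},
Journal of the European Mathematical Society \textbf{14} (2012), 353--372.

\bibitem{Z}
L. Zdomskyy,
\emph{Selection principles in the Laver, Miller, and Sacks models},
in: \textbf{Centenary of the Borel Conjecture},
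Contemporary Mathematics \textbf{755}, 2020. arXiv:1911.04480.

\end{thebibliography}

\end{document}
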